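\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[On Voisin's conjecture for coisotropic cycles]{On Voisin's conjecture for coisotropic cycles on Hilbert schemes of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

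\begin{abstract}
Voisin conjectured that the cycle class map of a hyper-K\"ahler variety is injective on the algebra generated by divisors, Chern classes, and coisotropic subvarieties with constant cycle fibers. We prove the following for the Hilbert schemes $S^{[n]}$ of a $K3$ surface $S$. (a) The conjecture holds for all $n$ if $S$ has finite-dimensional motive and algebraic Kuga--Satake correspondence. This settles it for Kummer surfaces, for $K3$ surfaces of Picard rank at least $19$, and for double planes branched along six general lines. (b) For every $S$, the conjecture holds for $n\leq 5$, and its Lagrangian form holds for $n\leq 9$. (c) If the conjecture holds for all $n$, then the motive of $S$ is finite-dimensional. The main tool is the Casimir operator of an orthogonal Lie algebra in the category of Chow motives.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
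\setcounter{section}{-1}

\section{Introduction}

All varieties are complex and projective. We use rational coefficients for cohomology, Chow groups, and motives.

\subsection{Coisotropic cycles on hyper-K\"ahler varieties}

Let $X$ be a hyper-K\"ahler variety of dimension $2n$. The \emph{orbit} of a point of $X$ is the set of points which have the same class in $\CH_0(X)$. It is a countable union of closed subvarieties, and a subvariety contained in one orbit is called a \emph{constant cycle subvariety}. Voisin \cite{Voi16} introduced the loci
\[
\mathsf{S}_i(X)=\{x\in X : \text{the orbit of $x$ has dimension at least $i$}\}.
\]
She proved that a subvariety contained in $\mathsf{S}_i(X)$ has codimension at least $i$. When the codimension is exactly $i$, the subvariety is coisotropic and is rationally fibered by constant cycle subvarieties of dimension $i$. As in \cite{FLV}, we then call it \emph{strongly coisotropic}. For $i=n$ these are the Lagrangian constant cycle subvarieties.

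The Beauville--Voisin conjecture \cite{Bea, Voi08} asserts that the algebra generated by divisors and Chern classes injects into cohomology. Voisin proposed that strongly coisotropic subvarieties can be added to the generators. We use the formulation in \cite[Section 2]{FLV}.

\begin{conj}[Voisin \cite{Voi16}]\label{conj}
The cycle class map is injective on the subalgebra of $\CH^*(X)$ generated by divisors, Chern classes of $X$, and strongly coisotropic subvarieties.
\end{conj}

The \emph{Lagrangian form} of Conjecture \ref{conj} is the same statement for the subalgebra generated by divisors, Chern classes, and Lagrangian constant cycle subvarieties; see \cite[Conjecture 1.1]{Lat1}. It predicts in particular that homologous Lagrangian constant cycle subvarieties are rationally equivalent; see also \cite[Section 2.1.3]{Bai}.

The new generators are defined by a property of their points, and no formula for them is given. They typically form countably many rigid families, with no known classification. To our knowledge, the earlier evidence concerns either fourfolds, notably the Fano variety of lines on a very general cubic \cite{Voi16, FLV, Lat1}, or subvarieties coming from specific constructions \cite{Voi16, Lin, FLV}. For Hilbert schemes of $K3$ surfaces, the injectivity theorems of \cite{Voi08, Yin, MN} apply to tautological classes. They do not tell us whether a given strongly coisotropic subvariety has a tautological class.

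\subsection{Hilbert schemes of $K3$ surfaces}

Let $S$ be a $K3$ surface. Let $T\subset H^2(S,\BQ)$ be its transcendental part, and set $r=\dim T\geq 2$. We say that $S$ is \emph{of Kuga--Satake type} if
\begin{enumerate}
\item[(i)] the Chow motive $h(S)$ is finite-dimensional in the sense of \cite{Kim}, and
\item[(ii)] the Kuga--Satake correspondence of $T$, recalled in Section \ref{sec:KS}, is algebraic.
\end{enumerate}
Kimura's conjecture and the Hodge conjecture predict that every $K3$ surface is of Kuga--Satake type. Our first result derives Conjecture \ref{conj} in all dimensions from these two properties of the surface.

\begin{thm}\label{thmA}
Let $S$ be a $K3$ surface of Kuga--Satake type. Then Conjecture \ref{conj} holds for $S^{[n]}$ for every $n$.
\end{thm}

Properties (i) and (ii) are known for Kummer surfaces and in Picard rank at least $19$ \cite{Mor84, Mor85, Ped}. They also hold for double planes branched along six general lines, for which Paranjape \cite{Par} constructed the correspondence from a dominant rational map from a product of curves. By \cite{Bus, Huy}, both properties depend only on the Hodge isometry class of $T$. We obtain the following unconditional statement.

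\begin{cor}\label{corA}
Conjecture \ref{conj} holds for $S^{[n]}$ for every $n$ if $S$ is
\begin{enumerate}
\item[(a)] a Kummer surface,
\item[(b)] a $K3$ surface of Picard rank at least $19$,
\item[(c)] the minimal resolution of a double plane branched along six general lines, or
\item[(d)] a $K3$ surface whose rational transcendental lattice is Hodge isometric to that of one of the above.
\end{enumerate}
\end{cor}

For further families of $K3$ surfaces with properties (i) and (ii), see \cite{Flo, FF, BL}. In low dimension we need no assumption on $S$.

\begin{thm}\label{thmB}
Let $S$ be any $K3$ surface.
\begin{enumerate}
\item[(a)] Conjecture \ref{conj} holds for $S^{[n]}$ if $n\leq 5$.
\item[(b)] The Lagrangian form of Conjecture \ref{conj} holds for $S^{[n]}$ if $n\leq 9$.
\end{enumerate}
\end{thm}

We do not prove Conjecture \ref{conj} for all $S$ and all $n$. Our last result shows that doing so would prove Kimura's conjecture for $K3$ surfaces. In other words, property (i) is necessary for the conclusion of Theorem \ref{thmA}.

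\begin{thm}\label{thmC}
Let $S$ be a $K3$ surface and let $n=(r+3)(r+4)$. Assume that the cycle class map is injective on the span of the Lagrangian constant cycle subvarieties of $S^{[n]}$. Then $h(S)$ is finite-dimensional.
\end{thm}

\subsection{Idea of the proof}

Let $o\in \CH_0(S)$ be the Beauville--Voisin class. Using O'Grady's filtration and the decomposition of de Cataldo--Migliorini, we reduce the problem to subvarieties $Y\subset S^m$ of dimension $m$ whose points satisfy a relation
\begin{equation}\label{relation}
\sum_{i=1}^m a_i([x_i]-o)=0 \in \CH_0(S), \qquad a_i\in \BQ^*.
\end{equation}
We have to show that $[Y]$ is tautological, knowing nothing else about $Y$.

In cohomology, the relation (\ref{relation}) says that $[Y]$ is annihilated by the cup-product with $\sum_i a_i \pr_i^*x$ for all $x\in T$. These are the raising operators of the Lie algebra $\mathfrak{so}(H^0\oplus T\oplus H^4)$. Since $[Y]$ lies in the middle degree, it is invariant, and classical invariant theory determines its shape.

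In Section \ref{sec1} we run this argument for Chow groups, with $T$ replaced by the transcendental motive. Representations of the resulting Lie algebra are not known to be semisimple, but the Casimir operator is still available. Comparing two formulas for it shows that the failure of $[Y]$ to be tautological is measured by a short list of Chow groups. In Section \ref{sec2} we embed these groups into Chow groups of codimension at most $1$, where homological triviality forces vanishing. Theorems \ref{thmA} and \ref{thmB} are proven in Section \ref{sec3}, and Theorem \ref{thmC} in Section \ref{sec4}.

\section{An orthogonal Lie algebra in Chow motives}\label{sec1}

We use contravariant motives, so that $\CH^q(M)=\Hom(\one(-q),M)$. Let $\CC$ be the category of Chow motives in which correspondences of every degree are allowed as morphisms. Tate twists become trivial in $\CC$, and $\CH^*(M)=\Hom_\CC(\one,M)$.

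\subsection{Quadratic objects}

A \emph{quadratic object} is a motive $P$ with a symmetric self-duality in $\CC$. We write
\[
b_P: P\otimes P\to \one, \qquad c_P:\one\to P\otimes P
\]
for the pairing and the copairing. The dimension of $P$ is $d=b_P\circ c_P\in \BQ$.

The symmetric group $\FS_m$ acts on $\CH^*(P^{\otimes m})$. A cycle has \emph{type} $\lambda$ if it lies in the isotypic component of the partition $\lambda$ of $m$. This component is a sum of copies of $\CH^*(\BS_\lambda P)$, where $\BS_\lambda$ is the Schur functor. A cycle is \emph{traceless} if it is annihilated by all the contractions $b_{ij}:P^{\otimes m}\to P^{\otimes (m-2)}$. Traceless cycles form an $\FS_m$-submodule.

We describe morphisms built from $b_P$, $c_P$, and permutations by the formulas that define them for a quadratic vector space. Thus $(x,y)$ stands for $b_P$, and a sum over an orthonormal basis $v_i$ stands for $c_P$. Such morphisms are linear combinations of Brauer diagrams with coefficients in $\BQ[d]$. An identity between them which holds for quadratic vector spaces of all dimensions holds for every quadratic object; see \cite[Section 9]{Del}.

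The Lie algebra $\mathfrak{so}(P)=\Lambda^2P$ acts on $P$ by
\[
(x\wedge y)\cdot z=(y,z)x-(x,z)y,
\]
and on $P^{\otimes m}$ by the Leibniz rule. The action commutes with permutations and contractions, and it annihilates $c_P$. Its Casimir operator on $P^{\otimes m}$ is
\[
C_P=-\frac12\sum_{i,j}(v_i\wedge v_j)^2=m(d-1)+2\sum_{1\leq i<j\leq m}\big((i\,j)-c_{ij}\circ b_{ij}\big),
\]
where $c_{ij}$ inserts $c_P$ in positions $i,j$. The sum of all transpositions acts on the isotypic component of $\lambda$ by the sum of the contents of the boxes of $\lambda$. Hence, if $\lambda$ has columns of lengths $k_1\geq k_2\geq\cdots$, then $C_P$ acts on traceless cycles of type $\lambda$ by the scalar
\begin{equation}\label{omega}
\omega_d(\lambda)=\sum_j k_j(d+2j-2-k_j).
\end{equation}

\subsection{The transcendental motive}\label{sec:transc}

Let $D_1,\dots,D_\rho$ be a basis of $\Pic(S)_\BQ$, with dual basis $D_1^\vee,\dots,D_\rho^\vee$. The projector
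\[
\tau=[\Delta_S]-o\times [S]-[S]\times o-\sum_j D_j\times D_j^\vee\in \CH^2(S\times S)
\]
defines the transcendental motive $t$, whose cohomology is $T$. We have
\begin{equation}\label{decompS}
h(S)=W\oplus \one(-1)^{\oplus\rho}, \qquad W=\one\oplus t\oplus \one(-2).
\end{equation}
The intersection pairing makes $V=t(1)$ a quadratic object of dimension $r$, with copairing $\tau$.

The results of Beauville--Voisin \cite{BV} determine the multiplication on $h(S)$; see also \cite{Yin}. The product of two divisors is a multiple of $o$. The product of $t$ with a divisor or with $o$ is zero. The product $t\otimes t\to h(S)$ is the intersection pairing, with values in the summand $\one(-2)$.

Write $\alpha=[S]$ and $\beta=o$, so that $W=\BQ\alpha\oplus V\oplus\BQ\beta$ in $\CC$. We make $W$ a quadratic object of dimension $r+2$ by declaring $\alpha,\beta$ to be isotropic and orthogonal to $V$, with $(\alpha,\beta)=-1$. We regard $\CH^q(W^{\otimes m})$ as a subspace of $\CH^q(S^m)$. Each contraction preserves the middle codimension:
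\[
b_{ij}:\CH^m(W^{\otimes m})\to \CH^{m-2}(W^{\otimes(m-2)}).
\]

The Lie algebra $\mathfrak{so}(W)$ contains $\mathfrak{so}(V)$, together with
\[
e_x=\beta\wedge x,\qquad f_x=\alpha\wedge x,\qquad H=\alpha\wedge\beta,
\]
where $x$ runs through $V$. The operator $H$ acts by $-1,0,1$ on $\BQ\alpha, V,\BQ\beta$ respectively, and its eigenvalues are called \emph{weights}. We have
\[
e_x(\alpha)=x,\qquad e_x(y)=(x,y)\beta,\qquad e_x(\beta)=0.
\]
We let $\mathfrak{so}(W)$ act by zero on the divisor summands of (\ref{decompS}). Then $e:V\otimes h(S)\to h(S)$ is exactly multiplication by the transcendental motive. For $z\in\CH^*(S^m)$ we obtain a morphism $e\cdot z:V\to h(S)^{\otimes m}$, which is a cycle on $S\times S^m$.

Expanding the definition of $C_W$ with $c_W=c_V-\alpha\otimes\beta-\beta\otimes\alpha$ gives
\[
C_W=C_V+H^2+\sum_i(e_{v_i}f_{v_i}+f_{v_i}e_{v_i}),
\]
where the sum stands for $c_V$. Since $\sum_i[e_{v_i},f_{v_i}]=rH$, we get
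\begin{equation}\label{casimir}
C_W=C_V+H(H+r)+2\sum_i f_{v_i}e_{v_i}
\end{equation}
on every $W^{\otimes m}$.

\subsection{Highest weight vectors}

Choosing $\alpha$, $V$, or $\beta$ in each factor decomposes $W^{\otimes m}$ into copies of tensor powers of $V$. As an $\FS_m$-module, we have
\begin{equation}\label{induced}
\CH^*(W^{\otimes m})=\bigoplus_{p+u+u'=m}\mathrm{Ind}_{\FS_p\times \FS_u\times \FS_{u'}}^{\FS_m}\CH^*(V^{\otimes p}).
\end{equation}
Here $u$ and $u'$ count the factors $\alpha$ and $\beta$, the groups $\FS_u,\FS_{u'}$ act trivially, and the summand has weight $u'-u$. We refer to the resulting elements of $\CH^*(V^{\otimes p})$ as the \emph{components} of a cycle.

\begin{prop}\label{prop:hw}
Let $z\in \CH^*(W^{\otimes m})$ be a nonzero traceless cycle of type $\lambda$ and weight $w$, with $e\cdot z=0$. Assume that $\lambda$ has at most $r+2$ rows. Then one of the following holds.
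\begin{enumerate}
\item[(a)] We have $\lambda=(1^{r+2})$ and $w=0$.
\item[(b)] We have $w=\lambda_1$. Every nonzero component of $z$ has no factor $\alpha$, has $w$ factors $\beta$, and is of type $\bar\lambda=(\lambda_2,\lambda_3,\dots)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{omega}) and (\ref{casimir}), the operator $C_V$ acts on $z$, and hence on each of its components, by the scalar $\omega_{r+2}(\lambda)-w(w+r)$.

Choose a nonzero component $y\in\CH^*(V^{\otimes p})$ with $p$ minimal. Since $z$ is traceless, any contraction of $y$ by $b_V$ is a sum of two components of $z$ with $p-2$ factors $V$. Therefore $y$ is traceless. Let $\nu$ be the type of a nonzero isotypic part of $y$. Applying (\ref{omega}) to $V$, we obtain
\begin{equation}\label{eigen}
w(w+r)=\omega_{r+2}(\lambda)-\omega_r(\nu).
\end{equation}

By (\ref{induced}) and Pieri's rule, $\lambda$ is obtained from $\nu$ by adding two horizontal strips, of sizes $u$ and $u'$ with $u'-u=w$. Thus each column of $\lambda$ contains at most two boxes outside $\nu$. Let $s$ be the number of columns containing exactly one such box. Then $s\geq |w|$.

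We evaluate the right-hand side of (\ref{eigen}) one column at a time. The $j$-th column of $\lambda$, of length $k_j\geq 1$, contributes
\[
\begin{cases}
2k_j & \text{if it has no box outside $\nu$},\\
r+2j-1 & \text{if it has one box outside $\nu$},\\
2(r+2j-k_j) & \text{if it has two boxes outside $\nu$}.
\end{cases}
\]
Since $k_j\leq r+2$, every contribution is nonnegative. A contribution vanishes only in the third case, with $j=1$ and $k_1=r+2$. It follows that
\[
w(w+r)\geq \sum_{j=1}^s(r+2j-1)=s(s+r)\geq |w|(|w|+r).
\]
As $r>0$, we conclude that $w=s$, and that all columns of the first or third kind contribute zero.

If such a column exists, it is the first column and has length $r+2$. Equality above also forces the columns of the second kind to be the first $s$ columns, so $s=0$. This is case (a).

Otherwise $w=s=\lambda_1$. For any nonzero component of $z$, Pieri's rule gives $u'\leq\lambda_1$, so $u'=\lambda_1$ and $u=0$. Removing a horizontal strip of size $\lambda_1$ from $\lambda$ leaves $\bar\lambda$. This is case (b).
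\end{proof}

\subsection{Linear relations among points}

Fix $a=(a_1,\dots,a_m)\in(\BQ^*)^m$. We say that a subvariety of $S^m$ is \emph{$a$-balanced} if all its points satisfy (\ref{relation}). Consider the automorphism
\[
a^H=a_1^H\otimes\cdots\otimes a_m^H
\]
of $h(S)^{\otimes m}$. Here $a_i^H$ multiplies $\alpha$ by $a_i^{-1}$ and $\beta$ by $a_i$, and is the identity on the other summands of $h(S)$.

\begin{prop}\label{prop:balanced}
If $Y\subset S^m$ is $a$-balanced, then $e\cdot\big((a^H)^{-1}[Y]\big)=0$.
\end{prop}

\begin{proof}
On $h(S)$ we have $a_i^H e_x\, (a_i^{H})^{-1}=a_ie_x$. Since $e$ is multiplication by $t$, the claim is equivalent to
\begin{equation}\label{killed}
\sum_{i=1}^m a_i\,\pr_{0i}^*\tau\cdot[S\times Y]=0\in\CH^*(S\times S^m),
\end{equation}
where the extra factor $S$ has index $0$.

Let $\widetilde Y\to Y$ be a resolution, with projections $g_i:\widetilde Y\to S$. The cycle
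\[
\Theta=\sum_i a_i\big((\mathrm{id}\times g_i)^*[\Delta_S]-o\times[\widetilde Y]\big)\in\CH^2(S\times \widetilde Y)
\]
restricts to zero on $S\times\{y\}$ for every $y$. By Bloch--Srinivas \cite{BS}, it is supported on $S\times D$ for some divisor $D\subset\widetilde Y$. Hence $\Theta$ is the pushforward of a divisor class on $S\times\widetilde D$, where $\widetilde D$ is a resolution of $D$.

Since $H^1(S,\mathcal{O}_S)=0$, this divisor class is, on each connected component, a sum of pullbacks from the two factors. The projector $\tau$ acting on the factor $S$ annihilates such classes. It also annihilates $o\times[\widetilde Y]$. Applying it to $\Theta$, we find
\[
\sum_i a_i(\mathrm{id}\times g_i)^*\tau=0.
\]
The pushforward of this identity to $S\times S^m$ is (\ref{killed}).
\end{proof}

\subsection{Relations to other work}
\begin{enumerate}
\item[(a)] In cohomology, $\mathfrak{so}(W)$ is a subalgebra of the Lie algebra of Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ver}. The N\'eron--Severi part of that Lie algebra was lifted to the Chow groups of $S^{[n]}$ by Oberdieck \cite{Ob}; see also \cite{NOY}. We use the transcendental part, and only on powers of $S$.
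\item[(b)] The comparison of two Casimir operators in Proposition \ref{prop:hw} is modeled on Kostant's computation of Lie algebra cohomology \cite{Kos}.
\item[(c)] Yin \cite{Yin} used orthogonal invariant theory to show that the tautological rings of all powers of $S$ inject into cohomology if and only if $h(S)$ is finite-dimensional. Lemma \ref{lem:taut}(b) below is a slight extension of results of \cite{Voi08, Yin}, and Theorem \ref{thmC} is an analogue of one half of Yin's equivalence.
\item[(d)] Properties (i) and (ii) were combined by Laterveer \cite{Lat2} to study zero-cycles on $S\times S$. Lemma \ref{lem:KS} applies the same idea to all exterior powers of $t$.
\end{enumerate}

\section{Balanced cycles on powers of a $K3$ surface}\label{sec2}

The goal of this section is Theorem \ref{thm:powers}, which computes the classes of balanced subvarieties of middle dimension.

\subsection{The Kuga--Satake correspondence}\label{sec:KS}

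We refer to \cite{vG} for the construction. Let $C^+$ be the even Clifford algebra of $T$. The Kuga--Satake variety is an abelian variety $A$ with $H^1(A,\BQ)=C^+$. For a non-isotropic vector $x_0\in T$, the map
\[
\kappa:T(1)\to\End(H^1(A,\BQ)),\qquad \kappa(x)(u)=x\,u\,x_0
\]
is a morphism of Hodge structures. Property (ii) says that $\kappa$ is induced by a cycle on $S\times A\times A$. Equivalently, it is induced by a morphism of motives
\[
V\to M:=h^1(A)\otimes h^1(A)^\vee.
\]
A polarization identifies $M$ with $h^1(A)^{\otimes 2}(1)$, which is a direct summand of $h(A\times A)(1)$.

We use two facts from \cite{Kim}. A homologically trivial endomorphism of a finite-dimensional motive is nilpotent. In particular, a finite-dimensional motive with zero cohomology is zero.

\begin{lem}\label{lem:KS}
Assume that $S$ is of Kuga--Satake type.
\begin{enumerate}
\item[(a)] For every $k\geq 1$, the motive $\Lambda^kV$ is a direct summand of $h(A\times A)(1)$.
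\item[(b)] We have $\Lambda^{r+1}V=0$, and there is an isomorphism $\epsilon:\one\to\Lambda^rV$ of Chow motives.
\end{enumerate}
\end{lem}

\begin{proof}
For $k>r$ the motive $\Lambda^kV$ is finite-dimensional with zero cohomology, so it vanishes.

For $k\leq r$, the antisymmetrized $k$-fold product of $\kappa$ in the algebra $M$ is a morphism $\kappa_k:\Lambda^kV\to M$. Choose an orthogonal basis of $T$. For $I\subset\{1,\dots,r\}$ of size $k$, let $x_I$ denote the corresponding monomial, either in $\Lambda^kT$ or in the Clifford algebra. In cohomology we have $\kappa_k(x_I)(u)=x_Iu\,x_0^k$. As $x_0^2$ is a nonzero scalar, $\kappa_k(x_I)\kappa_k(x_J)$ is a nonzero multiple of left multiplication by $x_Ix_J$ on $C^+$. Its trace is nonzero exactly when $I=J$.

It follows that the composition
\[
\phi:\Lambda^kV\xrightarrow{\kappa_k}M\simeq M^\vee\xrightarrow{\kappa_k^\vee}(\Lambda^kV)^\vee\simeq\Lambda^kV,
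\]
formed with the trace pairing on $M$, is invertible in cohomology. By Cayley--Hamilton and nilpotence, $\phi$ is annihilated by a power of its characteristic polynomial on cohomology. This polynomial has nonzero constant term, so $\phi$ is invertible. Thus $\kappa_k$ is split injective, which proves (a).

By (a), the cohomology of $\Lambda^rV$ is a line in $H^2(A\times A,\BQ(1))$ spanned by a Hodge class. The Lefschetz $(1,1)$ theorem gives a morphism $\epsilon:\one\to\Lambda^rV$ which is nonzero in cohomology. The pairing on $\Lambda^rT$ is nondegenerate, so $\epsilon$ is split injective. Its cokernel is finite-dimensional with zero cohomology, hence zero.
\end{proof}

If $S$ is not of Kuga--Satake type, we set $\epsilon=0$ from now on.

\subsection{Tautological cycles}

Let $R_p\subset\Hom(\one,V^{\otimes p})=\CH^p(t^{\otimes p})$ be the span of all permutations of the cycles
\[
c_V^{\otimes j}\quad (p=2j),\qquad \epsilon\otimes c_V^{\otimes j}\quad (p=r+2j).
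\]
We call the permutations of $c_V^{\otimes j}$ \emph{matchings}. By (\ref{decompS}), the motive $h(S^m)$ is a direct sum of Tate twists of tensor powers of $V$. A cycle on $S^m$ is \emph{tautological} if all its components in this decomposition lie in the spaces $R_p$. We write $R^*(S^m)$ for the space of tautological cycles. For $\epsilon=0$, this is the usual tautological ring of \cite{Voi08, Yin}, generated by divisors, the class $o$, and diagonals.

\begin{lem}\label{lem:taut}
\begin{enumerate}
\item[(a)] Tautological cycles are closed under intersection products, and under pullback and pushforward along projections.
\item[(b)] The cycle class map is injective on $R^*(S^m)$ if $S$ is of Kuga--Satake type or if $m\leq 2r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
The cycle $\epsilon\otimes\epsilon$ is a multiple of the copairing of $\Lambda^rV$, so it is a linear combination of matchings. Therefore the spaces $R_p$ are closed under tensor products, permutations, and contractions. By Section \ref{sec:transc}, the components of the unit, the multiplication, and the degree map of $h(S)$ are multiples of identities and of $b_V$. This proves (a).

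For (b), we show that $R_p\to T^{\otimes p}$ is injective for $p\leq m$. By the second fundamental theorem for $O(T)$ \cite{Weyl}, the linear relations among matchings in $T^{\otimes p}$ are spanned by antisymmetrizations of matchings in $r+1$ positions, and there are none for $p\leq 2r+1$. This settles the case $\epsilon=0$.

Assume that $S$ is of Kuga--Satake type. Since $\Lambda^{r+1}V=0$, all the relations above hold in $R_p$. Let $z=z_0+z_1\in R_p$ be homologically trivial, where $z_0$ is a combination of matchings and $z_1$ is a combination of terms involving $\epsilon$. A reflection in $O(T)$ fixes the class of $z_0$ and negates the class of $z_1$. Thus both are homologically trivial, and $z_0=0$. The cycle $\epsilon\otimes z_1$ is also a homologically trivial combination of matchings, so it vanishes. Since $\epsilon$ is split injective, we get $z_1=0$.
\end{proof}

\subsection{Cycles of middle dimension}

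We say that a cycle on $S^m$ is \emph{almost bisymmetric} if there are disjoint subsets $I,J\subset\{1,\dots,m\}$ with $|I|+|J|\geq m-1$ such that the cycle is invariant under $\FS_I\times\FS_J$. This property is preserved by contractions. By Young's rule, every type $\lambda$ occurring in such a cycle satisfies
\begin{equation}\label{young}
\lambda_1+\lambda_2\geq m-1.
\end{equation}

\begin{prop}\label{prop:inj}
Let $z\in\CH^m(W^{\otimes m})$ satisfy $e\cdot z=0$. Assume that $S$ is of Kuga--Satake type, or that $z$ is almost bisymmetric. If $z$ is homologically trivial, then $z=0$.
\end{prop}

\begin{proof}
Take a counterexample with $m$ minimal. Clearly $m>0$. The contractions of $z$ satisfy the same hypotheses, so $z$ is traceless. The hypotheses and tracelessness also pass to the weight components of $z$, because $[H,e_x]=e_x$, and to its isotypic components. We may therefore assume that $z$ has weight $w$ and type $\lambda$.

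If $S$ is of Kuga--Satake type, then $\Lambda^{r+3}W=0$ by Lemma \ref{lem:KS}(b), so $\lambda$ has at most $r+2$ rows. If $z$ is almost bisymmetric, then $\lambda$ has at most $3<r+2$ rows by (\ref{young}). In both cases Proposition \ref{prop:hw} applies.

Case (a) of Proposition \ref{prop:hw} can only occur when $S$ is of Kuga--Satake type. Then
\[
z\in\CH^{r+2}(\Lambda^{r+2}W)=\Hom(\one,\Lambda^rV)=\BQ\epsilon.
\]
This space injects into cohomology, a contradiction.

In case (b) we have $w=\lambda_1>0$. Put $p=m-w=|\bar\lambda|$. Each of the $w$ factors $\beta$ has codimension $2$, so $z$ has a nonzero homologically trivial component
\[
y\in\CH^{p-w}(t^{\otimes p})=\Hom(\one,V^{\otimes p}(-w))
\]
of type $\bar\lambda$.

If $z$ is almost bisymmetric, then (\ref{young}) gives $p-w\leq\lambda_2+1-\lambda_1\leq 1$. Since $S^p$ is simply connected, it has no nonzero homologically trivial cycle of codimension at most $1$. This is a contradiction.

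If $S$ is of Kuga--Satake type, let $q=\lambda_2$ be the number of columns of $\bar\lambda$. Then $\BS_{\bar\lambda}V$ is a direct summand of a tensor product of $q$ exterior powers of $V$. By Lemma \ref{lem:KS}(a), it is a direct summand of $h(A^{2q})(q)$. We obtain an injection
\[
\Hom(\one,\BS_{\bar\lambda}V(-w))\hookrightarrow\CH^{q-w}(A^{2q})
\]
compatible with cycle classes. As $q-w\leq 0$, the target injects into cohomology. Thus $y=0$, again a contradiction.
\end{proof}

Set $\epsilon_W=\alpha\wedge\beta\wedge\epsilon\in\CH^{r+2}(W^{\otimes(r+2)})$. We have $e\cdot\epsilon_W=0$. Indeed, if $\epsilon\neq0$, then the term in which $e$ acts on $\alpha$ factors through $\Lambda^{r+1}V=0$, and the other terms contain $\beta\wedge\beta$.

\begin{cor}\label{cor:span}
Let $z\in\CH^m(W^{\otimes m})$ satisfy $e\cdot z=0$. Assume that $S$ is of Kuga--Satake type, or that $z$ is almost bisymmetric. Then $z$ is a linear combination of permutations of cycles of the form $c_W^{\otimes j}$ and $\epsilon_W\otimes c_W^{\otimes j}$.
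\end{cor}

\begin{proof}
Let $\widetilde T=\BQ\alpha\oplus T\oplus\BQ\beta$ be the cohomology of $W$. The class of $z$ in $\widetilde T^{\otimes m}$ has weight $0$ and is annihilated by $e_x$ for all $x\in T$. For non-isotropic $x$, the operators $e_x,H,f_x$ span a copy of $\mathfrak{sl}_2$, so the class is also annihilated by $f_x$. These operators generate $\mathfrak{so}(\widetilde T)$. Hence the class is $\mathrm{SO}(\widetilde T)$-invariant.

By the first fundamental theorem \cite{Weyl}, the class is a linear combination of matchings and of products of a matching with a volume form of $\widetilde T$. In the almost bisymmetric case we average this expression over $\FS_I\times\FS_J$. This removes the terms containing a volume form, since two of its $r+2\geq 4$ positions lie both in $I$ or both in $J$.

In either case we find a cycle $z'$ of the required form with the same class as $z$. In the almost bisymmetric case we can take $z'$ invariant under $\FS_I\times\FS_J$. Since $e\cdot z'=0$, Proposition \ref{prop:inj} gives $z=z'$.
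\end{proof}

\begin{thm}\label{thm:powers}
Let $y\in\CH^m(S^m)$ be a linear combination of $a$-balanced subvarieties of dimension $m$. Assume one of the following.
\begin{enumerate}
\item[(a)] The surface $S$ is of Kuga--Satake type.
\item[(b)] There are disjoint sets $I,J$ with $|I|+|J|\geq m-1$ such that $y$ and $a$ are invariant under $\FS_I\times\FS_J$.
\end{enumerate}
Then $y$ is tautological.
\end{thm}

\begin{proof}
The cycle $y'=(a^H)^{-1}y$ satisfies $e\cdot y'=0$ by Proposition \ref{prop:balanced}. Decompose it using (\ref{decompS}), by choosing either $W$ or one of the divisors $D_j$ in each factor. Each piece is a product of divisors with a cycle $z\in\CH^{m'}(W^{\otimes m'})$ for some $m'\leq m$. As $e$ preserves this decomposition and annihilates the divisors, we have $e\cdot z=0$. In case (b), each $z$ is almost bisymmetric. By Corollary \ref{cor:span}, the cycle $y'$ is tautological. The automorphism $a^H$ only rescales components, so $y$ is tautological as well.
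\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec3}

From now on $X=S^{[n]}$. For $\xi\in X$, let $|\xi|$ be the associated effective zero-cycle on $S$, and set $\gamma(\xi)=[\,|\xi|\,]-n\,o\in\CH_0(S)$.

\subsection{Tautological cycles on the Hilbert scheme}

Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a partition of $n$, with its parts listed in any order, and let $\Aut(\mu)\subset\FS_\ell$ be its stabilizer. Let $\Gamma_\mu\subset S^\ell\times X$ be the closure of the set of pairs $(x,\xi)$ such that the $x_j$ are distinct and $|\xi|=\sum_j\mu_jx_j$. It has dimension $n+\ell$. We view it as a correspondence from $S^\ell$ to $X$, with transpose ${}^t\Gamma_\mu$. By de Cataldo--Migliorini \cite{dCM}, there are nonzero rational numbers $m_\mu$ such that
\begin{equation}\label{dCM}
{}^t\Gamma_\mu\circ\Gamma_\mu=m_\mu\sum_{g\in\Aut(\mu)}g,\qquad [\Delta_X]=\sum_\mu\frac{\Gamma_\mu\circ{}^t\Gamma_\mu}{m_\mu|\Aut(\mu)|}
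\end{equation}
modulo rational equivalence. We define
\[
R^*(X)=\{z\in\CH^*(X): {}^t\Gamma_\mu(z)\text{ is tautological for every }\mu\}.
\]

\begin{lem}\label{lem:RX}
The space $R^*(X)$ is a subalgebra containing the divisors and the Chern classes of $X$. It injects into cohomology if $S$ is of Kuga--Satake type or if $n\leq 2r+1$.
\end{lem}

\begin{proof}
We use two results of Voisin. By \cite[Proposition 2.6]{Voi08}, the image under ${}^t\Gamma_\mu$ of a divisor or a Chern class of $X$ is a polynomial in divisors, $o$, and diagonals. By \cite[Proposition 5.6]{Voi15b}, the same holds for the image of the small diagonal of $X^3$ under ${}^t\Gamma_\mu\times{}^t\Gamma_{\mu'}\times{}^t\Gamma_{\mu''}$; see also \cite{Vial}. Denote this last cycle by $\Theta_{\mu\mu'\mu''}$.

Let $z,z'\in R^*(X)$. By (\ref{dCM}), the cycle ${}^t\Gamma_{\mu''}(z\cdot z')$ is a linear combination of the cycles
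\[
(\Theta_{\mu\mu'\mu''})_*\big({}^t\Gamma_\mu(z)\times{}^t\Gamma_{\mu'}(z')\big).
\]
These are tautological by Lemma \ref{lem:taut}(a), so $z\cdot z'\in R^*(X)$.

If $z\in R^*(X)$ is homologically trivial, then so is every ${}^t\Gamma_\mu(z)$. Under either hypothesis these cycles vanish by Lemma \ref{lem:taut}(b), and (\ref{dCM}) gives $z=0$.
\end{proof}

\subsection{Orbits and O'Grady's filtration}

We recall three facts from \cite{BV, OG}. Every point on a rational curve in $S$ has class $o$. Every ample divisor is linearly equivalent to a sum of rational curves. Finally, for every $x\in S$ and $q\in\BQ$ there is a point $x'\in S$ with
\begin{equation}\label{scaling}
[x']-o=q([x]-o).
\end{equation}
For the last one, take a curve of geometric genus at most $1$ through $x$. It meets a rational curve, and in genus $1$ the group law on its normalization provides $x'$.

The following lemma is due to Voisin \cite{Voi15a, Voi16}. We include a proof in the form that we need.

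\begin{lem}\label{lem:orbit}
Let $\xi\in\mathsf{S}_i(X)$ and $k=n-i$. Then $\gamma(\xi)=\sum_{j=1}^k([y_j]-o)$ for some $y_1,\dots,y_k\in S$.
\end{lem}

\begin{proof}
Let $O$ be a subvariety of dimension $i$ in the orbit of $\xi$. Then $\gamma$ takes the constant value $\gamma(\xi)$ on $O$. Let $\mu=(\mu_1,\dots,\mu_\ell)$ be the multiplicities of a general point of $O$. Over the corresponding stratum, the fibers of the Hilbert--Chow morphism have dimension $n-\ell$. Hence there is a subvariety $O'\subset S^\ell$ of dimension $d\geq\ell-k$ on which $\sum_j\mu_j([x_j]-o)=\gamma(\xi)$.

Let $\sigma$ be the symplectic form of $S$. By Mumford's theorem \cite{Mum}, the tangent space $P\subset\bigoplus_jT_{x_j}S$ of $O'$ at a smooth point is isotropic for $\sum_j\mu_j\pr_j^*\sigma$. For $J\subset\{1,\dots,\ell\}$, the kernel of $\pr_J$ on $P$ is isotropic in a symplectic space of dimension $2(\ell-|J|)$. Therefore
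\[
\dim\pr_J(P)\geq d-\ell+|J|.
\]
By Rado's theorem on independent partial transversals \cite{Rado}, there are a set $J$ of $d$ indices and linear forms on $T_{x_j}S$, one for each $j\in J$, whose restrictions to $P$ are independent.

Let $C\subset S$ be an ample sum of rational curves, with a K\"ahler form $\eta$ in its class. The form $\bigwedge_{j\in J}\pr_j^*\eta$ is nonnegative on $O'$ and positive at the chosen point. Its integral is thus positive, so $O'$ contains a point with $x_j\in C$ for all $j\in J$. At this point we have
\[
\gamma(\xi)=\sum_{j\notin J}\mu_j([x_j]-o).
\]
The sum has $\ell-d\leq k$ terms, and we conclude by (\ref{scaling}).
\end{proof}

\subsection{End of the proofs}

\begin{prop}\label{prop:main}
Let $Z\subset X$ be strongly coisotropic of codimension $i$. Then $[Z]\in R^*(X)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $S$ is of Kuga--Satake type;
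\item[(b)] $n\leq 5$;
\item[(c)] $n\leq 9$ and $i=n$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k=n-i$, so that $\dim Z=n+k$. The set
\[
\Big\{(\xi,y)\in Z\times S^k:\ \gamma(\xi)=\sum_{j=1}^k([y_j]-o)\Big\}
\]
is a countable union of closed subvarieties, and it surjects onto $Z$ by Lemma \ref{lem:orbit}. One of these subvarieties dominates $Z$. Cutting it by hyperplanes, we find a subvariety $Y$ in this set which is generically finite over $Z$. Set
\[
\overline Y=\sum_{g\in\FS_k}g_*[Y]\in\CH_{n+k}(X\times S^k).
\]
The pushforward of $\overline Y$ to $X$ is a nonzero multiple of $[Z]$. By Lemma \ref{lem:taut}(a), it suffices to show that
\[
y_\mu=({}^t\Gamma_\mu\times\mathrm{id})_*\overline Y\in\CH_{\ell+k}(S^{\ell+k})
\]
is tautological for every partition $\mu=(\mu_1,\dots,\mu_\ell)$ of $n$.

The cycle $y_\mu$ has middle dimension and is invariant under $\Aut(\mu)\times\FS_k$. By refined intersection theory, it is represented by a cycle supported on the images of the fiber products $\Gamma_\mu\times_X g(Y)$. On these images we have
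\[
\sum_{j=1}^\ell\mu_j([x_j]-o)-\sum_{j=1}^k([y_j]-o)=0.
\]
Thus $y_\mu$ is a linear combination of $a$-balanced subvarieties for $a=(\mu_1,\dots,\mu_\ell,-1,\dots,-1)$. Case (a) now follows from Theorem \ref{thm:powers}(a).

In the other cases we apply Theorem \ref{thm:powers}(b). If $n\leq 5$, then $\mu$ has neither three distinct parts nor two distinct repeated parts, since each would require $n\geq 6$. So all parts of $\mu$ but at most one are equal. We let $I$ index the equal parts and $J$ index the last $k$ factors.

If $n\leq 9$ and $k=0$, then $\mu$ has neither four distinct parts nor three distinct repeated parts, since these would require $n\geq 10$ and $n\geq 12$ respectively. So all parts but at most one take one of two values. We let $I$ and $J$ index the parts with these two values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop:main}(a) and Lemma \ref{lem:RX}, all the generators in Conjecture \ref{conj} lie in the algebra $R^*(X)$, and this algebra injects into cohomology.
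\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $r\leq 3$, then $S$ has Picard rank at least $19$ and Corollary \ref{corA} applies. If $r\geq 4$, then $n\leq 9\leq 2r+1$, so $R^*(X)$ injects into cohomology by Lemma \ref{lem:RX}. It contains the required generators by the same lemma and Proposition \ref{prop:main}(b, c).
\end{proof}

\begin{rmk}
The bounds in Theorem \ref{thmB} are the limits of our argument for an arbitrary $K3$ surface. The type $\lambda=(1,1,1,1)$ first becomes possible for $n=6$, and for Lagrangian subvarieties when $n=10$. By Proposition \ref{prop:hw} it leads to the group $\CH^2(\Lambda^3t)$. This group should vanish by the Bloch--Beilinson conjectures, but we cannot prove this for every $S$.
\end{rmk}

\section{Finite-dimensionality and the proof of Theorem \ref{thmC}}\label{sec4}

We realize the antisymmetrizer of $W^{\otimes(r+3)}$ by Lagrangian constant cycle subvarieties.

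\subsection{Balanced surfaces}

\begin{lem}\label{lem:surfaces}
For every $a\in(\BQ^*)^2$, the cycle $a^Hc_W\in\CH^2(S\times S)$ is a linear combination of $a$-balanced surfaces.
\end{lem}

\begin{proof}
By (\ref{scaling}), the solutions of (\ref{relation}) in $S\times S$ surject onto the first factor. They form a countable union of closed subvarieties, so there is an $a$-balanced surface $Y$ dominating the first factor.

Decompose $[Y]$ using (\ref{decompS}). Since $\CH^1(W)=0$, we have $[Y]=y+y'$, where $y\in\CH^2(W^{\otimes 2})$ and $y'$ is a combination of exterior products of divisors. The cycle $y'$ is a combination of products of rational curves, and these are $a$-balanced. Hence $y$ is a combination of $a$-balanced surfaces.

Every cycle on $S\times S$ is almost bisymmetric. By Proposition \ref{prop:balanced} and Corollary \ref{cor:span}, the cycle $(a^H)^{-1}y$ is a multiple of $c_W$. The multiple is nonzero, because $\pr_{1*}y=\pr_{1*}[Y]\neq 0$.
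\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

Put $N=r+3$ and $\mu=(1,2,\dots,N,1,2,\dots,N)$. This is a partition of $n=N(N+1)$. For a quadratic object $P$, consider the signed sum of matchings
\[
u_P=\sum_{g\in\FS_N}\mathrm{sgn}(g)\prod_{j=1}^N(c_P)_{j,\,N+g(j)}\in\CH^*(P^{\otimes 2N}).
\]
It vanishes if and only if $\Lambda^NP=0$. The cohomology of $W$ has dimension $N-1$, so $u_W$ is homologically trivial.

By Lemma \ref{lem:surfaces}, the cycle $\mu^Hu_W$ is a linear combination of $\mu$-balanced subvarieties of dimension $2N$. Therefore
\[
z=\Gamma_\mu(\mu^Hu_W)\in\CH_n(X)
\]
is represented by a cycle supported on $\{\xi:\gamma(\xi)=0\}$. By Marian--Zhao \cite{MZ}, two points of $X$ with the same value of $\gamma$ are rationally equivalent. Thus $z$ is a linear combination of Lagrangian constant cycle subvarieties. It is homologically trivial, so $z=0$ by assumption.

Apply ${}^t\Gamma_\mu$ and take the component in $V^{\otimes 2N}$, on which $\mu^H$ is the identity. By (\ref{dCM}) we obtain
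\begin{equation}\label{sym}
\sum_{g\in\Aut(\mu)}g\cdot u_V=0.
\end{equation}
Here $\Aut(\mu)$ is generated by the $N$ transpositions $(j,\,N+j)$.

It remains to remove the symmetrization. Let $F$ be the $\FS_{2N}$-module with basis the perfect matchings of $\{1,\dots,2N\}$, and let $u\in F$ be the formal sum defining $u_V$. The module $F$ is the multiplicity-free sum of the irreducible representations indexed by partitions with even parts. Since $u$ is antisymmetric in $N$ indices, it involves only partitions with at least $N$ rows. Hence it lies in the irreducible summand of type $(2^N)$.

The element $\sum_{g\in\Aut(\mu)}g\cdot u$ is nonzero, because the matching which pairs $j$ with $N+j$ for all $j$ has coefficient $2^N$ in it. It therefore generates the same $\FS_{2N}$-module as $u$. Now (\ref{sym}) implies $u_V=0$, that is, $\Lambda^NV=0$. So $t$ is finite-dimensional, and by (\ref{decompS}) so is $h(S)$. \qed

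\end{document}
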